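\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{latexsym}

\newenvironment{remark}{\begin{trivlist}\item[]{\bf Remark:} }
{\end{trivlist}}
\newenvironment{example}{\begin{trivlist}\item[]{\bf Example:} }
{\end{trivlist}}
\newenvironment{proof}{\begin{trivlist}\item[]{\bf Proof:} }
{\hfill $\Box$ \end{trivlist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Decomposable forms and $G_2$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hitchin's theorem that the Hamiltonian flow of a
pair of compatible stable forms on a $6$-manifold produces a metric with
holonomy in $G_2$. The equations of the flow and the preservation of both
compatibility conditions all come from the product rule, applied to a
product of three $1$-forms.
\end{abstract}

\section{Introduction}

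Many explicit metrics with holonomy $G_2$ have been found by slicing a
$7$-manifold into parallel hypersurfaces and solving for the geometry of
the slices. The method rests on the main theorem of Hitchin's paper on
stable forms \cite[Theorem 8]{H}, and it is this theorem which concerns us
here. A closed $3$-form $\rho$ and a closed $4$-form $\sigma=\omega^2/2$ on
a $6$-manifold $M$ evolve by
$$\frac{\partial\rho}{\partial t}=d\omega,\qquad
\frac{\partial\sigma}{\partial t}=-d\hat\rho,$$
where $\rho+i\hat\rho$ is the complex volume form determined by $\rho$. The
theorem says that if the two forms define an $SU(3)$ structure at one
instant, then $dt\wedge\omega+\rho$ defines a metric with holonomy in
$G_2$, and that every such metric foliated by equidistant hypersurfaces
arises in this way.

Why should the forms go on defining an $SU(3)$ structure? This is the whole
difficulty, and its hardest part is to see that the condition
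$\omega\wedge\rho=0$ persists. There are two earlier arguments for smooth
solutions.

\begin{itemize}
\item
In \cite{H} the integral of $\iota(X)\sigma\wedge\rho$, for a vector field
$X$, is shown to be the moment map for the diffeomorphism group acting on
an infinite-dimensional symplectic manifold. It Poisson commutes with the
Hamiltonian and so is conserved.

\item
Cort\'es, Leistner, Sch\"afer and Schulte-Hengesbach
\cite[Theorem 2.3]{CLSS} differentiate the same $6$-form without
integrating it, and so remove the compactness of $M$. Theirs is the
simplest proof we know of. It depends on an identity relating $d\hat\rho$
to $d\rho$, reached through two lemmas. One computes the Lie derivative of
the volume of a stable form from its equivariance under diffeomorphisms.
The other combines this with Cartan's formula and an algebraic identity
checked on a normal form. Both rest on the identification of $\hat\rho$
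with the derivative of the volume, which is proved separately.
\end{itemize}
(For real analytic data there is also a power series argument, due to
Stock \cite{St}.)
\vskip .25cm
We keep the $6$-form of \cite{H} and the idea from \cite{CLSS} of
differentiating it pointwise, but we do without the supporting lemmas. They
all treat $\hat\rho$ as the gradient of an invariant function. If one
remembers instead that $\Omega=\rho+i\hat\rho$ is a product of three
$1$-forms, then a single observation takes their place: {\it two
derivations can disturb at most two of the three factors}. This is Lemma
\ref{leibniz}, and after it each compatibility condition needs one line of
calculation. No moment map, Lie derivative or diffeomorphism invariance
is used.

The two halves of the lemma are not new in themselves. The first is how the
volume is differentiated in \cite[Proposition 4]{H0}. The second, for
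closed $\rho$, is the familiar fact that $d\hat\rho$ has type $(2,2)$,
which Donaldson \cite[Lemma 1]{D} derives from diffeomorphism invariance.
Our contribution is to see that this elementary remark is enough to prove
the theorem. Beyond standard linear algebra we quote only the theorem of
Fern\'andez and Gray, which both \cite{H} and \cite{CLSS} also use for
their last step.

\section{The linear algebra of compatible forms}

This section fixes the notation for the statement of the theorem; all of it
is standard. Let $W$ be an oriented real vector space of dimension $6$.

The {\it stable} $3$-forms we consider are the real parts $\rho$ of
\begin{equation}
\Omega=\rho+i\hat\rho=\theta_1\wedge\theta_2\wedge\theta_3,\qquad
\theta_j=e_{2j-1}+ie_{2j},
\label{Omega}
\end{equation}
where $e_1,\dots,e_6$ is an oriented basis of $W^*$. They make up an open
orbit of $GL^+(W)$ with stabilizer $SL(3,\mathbf{C})$
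\cite[Section 2]{H0}. So $\rho$ determines $\hat\rho$, and also the complex
structure $I$ for which the $\theta_j$ have type $(1,0)$. An orbit map has
smooth local sections, so the $\theta_j$ may be chosen locally to depend
smoothly on $\rho$.

A {\it stable} $4$-form is $\sigma=\omega^2/2$ with $\omega$
non-degenerate, the sign of $\omega$ being fixed by $\omega^3>0$. The
volumes of the two forms are
$$\phi(\rho)=\frac{1}{2}\rho\wedge\hat\rho,\qquad
\phi(\sigma)=\frac{1}{6}\omega^3.$$
(The first is written with its factors in the other order in \cite{H}. Our
order makes it positive for the orientation of $I$.) The pair
$(\rho,\sigma)$ has {\it positive type} if $\omega(X,IX)>0$ for $X\ne0$,
and we call it {\it compatible} if
\begin{equation}
\omega\wedge\rho=0,\qquad \phi(\rho)=2\phi(\sigma).
\label{compat}
\end{equation}

The forms $\omega\wedge\Omega$ and $\omega\wedge\bar\Omega$ have the
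different types $(3,2)$ and $(2,3)$. The first condition in (\ref{compat})
therefore makes both vanish, which means that $\omega$ has type $(1,1)$. In
particular
\begin{equation}
\omega\wedge\rho=0\quad\Longrightarrow\quad\omega\wedge\hat\rho=0.
\label{type}
\end{equation}
For a compatible pair of positive type we may then take a unitary basis, in
which $\omega=e_1\wedge e_2+e_3\wedge e_4+e_5\wedge e_6$ and
$\Omega=c\,\theta_1\wedge\theta_2\wedge\theta_3$. The second condition says
that $\vert c\vert=1$, and rotating $\theta_1$ makes $c=1$. If we adjoin a
seventh covector $e_0$, then
\begin{equation}
\varphi=e_0\wedge\omega+\rho,\qquad
\ast\varphi=\sigma-e_0\wedge\hat\rho
\label{normal}
\end{equation}
are the standard $G_2$-invariant forms in the oriented orthonormal basis
$e_0,\dots,e_6$. In the other direction, $G_2$ is transitive on the unit
sphere, so a $G_2$ form can be written as in (\ref{normal}) with any
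prescribed unit covector as $e_0$ (see \cite{B}).

The theorem of Fern\'andez and Gray \cite{FG} states that a $3$-form
$\varphi$ on a $7$-manifold which has the shape (\ref{normal}) at each
point is parallel for its own metric if and only if $\varphi$ and
$\ast\varphi$ are closed. The holonomy is then contained in $G_2$, and this
is what ``holonomy $G_2$'' means below, as it does in \cite{H}.

\section{Derivatives of a decomposable form}

Now let $\rho$ and $\sigma$ be stable forms on an oriented $6$-manifold
$M$, depending smoothly on a parameter $t$. A dot denotes
$\partial/\partial t$, and $d$ is the exterior derivative on $M$.

\begin{lemma}\label{leibniz}
For any vector field $X$ on $M$,
$$\dot\Omega\wedge\Omega=0,\qquad (\iota(X)d\Omega)\wedge\Omega=0.$$
\end{lemma}
\begin{proof}
Write $\Omega=\theta_1\wedge\theta_2\wedge\theta_3$ locally. By the product
rule, each of $\partial/\partial t$, $d$ and $\iota(X)$ acts on one factor
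at a time. Every term of $\dot\Omega$ or $\iota(X)d\Omega$ thus retains
some $\theta_j$ as a factor, and $\theta_j\wedge\Omega=0$.
\end{proof}

We only need the imaginary parts. That of the first identity is
$\rho\wedge\dot{\hat\rho}=\dot\rho\wedge\hat\rho$. Together with
$\dot\sigma=\omega\wedge\dot\omega$, it gives the variation of the volumes:
\begin{equation}
\frac{\partial}{\partial t}\phi(\rho)=\dot\rho\wedge\hat\rho,\qquad
\frac{\partial}{\partial t}\phi(\sigma)=\frac{1}{2}\omega\wedge\dot\sigma.
\label{vol}
\end{equation}
If $\rho$ is closed then $d\Omega=i\,d\hat\rho$, and the imaginary part of
the second identity is
\begin{equation}
(\iota(X)d\hat\rho)\wedge\rho=0.
\label{key}
\end{equation}

\section{The flow}

Suppose $M$ is closed, and let $\mathcal{A}$ and $\mathcal{B}$ be
cohomology classes of degrees $3$ and $4$, regarded as affine spaces of
closed forms. Their tangent vectors are exact forms, which are paired by
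$$\langle d\alpha,d\beta\rangle=\int_M\alpha\wedge d\beta
=-\int_M d\alpha\wedge\beta,$$
and $\mathcal{A}\times\mathcal{B}$ carries the symplectic form
$$\varpi((\rho_1,\sigma_1),(\rho_2,\sigma_2))
=\langle\rho_1,\sigma_2\rangle-\langle\rho_2,\sigma_1\rangle.$$
The Hamiltonian is $H=V(\rho)-2V(\sigma)$, where $V$ is the integral of
$\phi$ over $M$. Its flow is defined by requiring
$\varpi(v,(\dot\rho,\dot\sigma))=DH(v)$ for all $v=(d\alpha,d\beta)$; the
other sign convention would reverse $t$. By (\ref{vol}) and Stokes' theorem
this reads
$$\int_M\alpha\wedge\dot\sigma+\dot\rho\wedge\beta
=\int_M d\alpha\wedge\hat\rho-\omega\wedge d\beta
=\int_M-\alpha\wedge d\hat\rho+d\omega\wedge\beta.$$
Since $\alpha$ and $\beta$ are arbitrary, a path of stable forms follows
the flow in some $\mathcal{A}\times\mathcal{B}$ exactly when
\begin{equation}
d\rho=0,\qquad d\sigma=0,\qquad
\dot\rho=d\omega,\qquad \dot\sigma=-d\hat\rho.
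\label{flow}
\end{equation}
These are the equations of \cite{H}. When $M$ is not compact we take them
as the definition of the flow.

\begin{theorem}[Hitchin]\label{main}
Let $(\rho,\sigma)$, for $t\in(a,b)$, be stable forms of positive type on
$M$ which follow the Hamiltonian flow of $H$. If they are compatible at one
time $t_0$, then they are compatible at all times, and
$\varphi=dt\wedge\omega+\rho$ defines a metric with holonomy $G_2$ on
$M\times(a,b)$.

Conversely, suppose a $7$-manifold with holonomy $G_2$ and parallel
$3$-form $\varphi$ is foliated by equidistant compact hypersurfaces
diffeomorphic to $M$. Then the restrictions $\rho,\sigma$ of
$\varphi,\ast\varphi$ to the leaves follow the Hamiltonian flow of $H$.
\end{theorem}

\begin{proof}
Let $X$ be a vector field on $M$, independent of $t$. We have
$\iota(X)\sigma=(\iota(X)\omega)\wedge\omega$ and
$\omega\wedge d\omega=d\sigma$, so (\ref{flow}) and (\ref{key}) give
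\begin{equation}
\frac{\partial}{\partial t}\Big((\iota(X)\sigma)\wedge\rho\Big)
=-(\iota(X)d\hat\rho)\wedge\rho+(\iota(X)\omega)\wedge d\sigma=0.
\label{first}
\end{equation}
Hence $(\iota(X)\omega)\wedge\omega\wedge\rho$, which is zero at $t_0$, is
always zero. As $\omega$ is non-degenerate, $\iota(X)\omega$ can be any
covector at a given point and time. So $\omega\wedge\rho=0$ for all $t$.

Now (\ref{vol}), (\ref{flow}) and (\ref{type}) give
\begin{equation}
\frac{\partial}{\partial t}\Big(\phi(\rho)-2\phi(\sigma)\Big)
=d\omega\wedge\hat\rho+\omega\wedge d\hat\rho
=d(\omega\wedge\hat\rho)=0,
\label{second}
\end{equation}
and the pair is compatible for all $t$.

It follows that (\ref{normal}) holds on $N=M\times(a,b)$ with $e_0=dt$.
Writing $d_N$ for the exterior derivative on $N$, we find
\begin{equation}
d_N\varphi=d\rho+dt\wedge(\dot\rho-d\omega),\qquad
d_N{\ast\varphi}=d\sigma+dt\wedge(\dot\sigma+d\hat\rho).
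\label{split}
\end{equation}
Both vanish by (\ref{flow}), and the theorem of Fern\'andez and Gray shows
that the holonomy lies in $G_2$.
\vskip .25cm
For the converse, let $t$ be the signed distance from a leaf. The normal
geodesics identify the nearby leaves with $M$ and put the metric in the
form $dt^2+g_t$. Since $dt$ is a unit covector, we can write $\varphi$ and
$\ast\varphi$ as in (\ref{normal}) with $e_0=dt$, and then $\rho$ and
$\sigma$ are their restrictions to the leaves. Parallel forms are closed,
so both expressions in (\ref{split}) vanish, and this is (\ref{flow}).
\end{proof}

\begin{remark}
Compactness served only to interpret (\ref{flow}) as a Hamiltonian system,
so we recover the extension to non-compact $M$ in \cite{CLSS}. Positivity
need only be assumed at $t_0$. It plays no part in (\ref{first}) and
(\ref{second}), and a continuous family of non-degenerate Hermitian forms
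has constant signature.
\end{remark}

\begin{remark}
The same lemma covers the other open orbit of $3$-forms, which is also
treated in \cite{CLSS}. There $\rho=\xi+\eta$ and $\hat\rho=\xi-\eta$ with
$\xi,\eta$ real and decomposable, and the proof of Lemma \ref{leibniz}
applies to each of $\xi$ and $\eta$. From
$\dot\xi\wedge\xi=\dot\eta\wedge\eta=0$ we get (\ref{vol}). If $d\rho=0$
then $d\hat\rho=2d\xi=-2d\eta$, which gives (\ref{key}). Finally
(\ref{type}) holds because $\omega\wedge\xi$ and $\omega\wedge\eta$ have
different types for the splitting of the tangent space defined by $\xi$ and
$\eta$. So (\ref{first}) and (\ref{second}) are unchanged.
\end{remark}

\begin{example}
As a check on the signs, take a nearly K\"ahler structure, with
$d\omega_0=3\rho_0$ and $d\hat\rho_0=-2\omega_0^2$. For $t>0$ put
$\omega=t^2\omega_0$ and $\rho=t^3\rho_0$. Then
$\dot\rho=3t^2\rho_0=d\omega$ and $\dot\sigma=2t^3\omega_0^2=-d\hat\rho$,
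and Theorem \ref{main} gives the well-known cone metric $dt^2+t^2g_0$.
\end{example}

\end{document}
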